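\documentclass[aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Exact conditions for self-similar dynamics in Wigner phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner function of an ideal gas in a time dependent harmonic trap obeys a scaling law. Bencheikh and Nieto conjectured that this law is lost in the ballistic evolution of an initially interacting gas. We settle the question for every eigenstate, in any dimension, for any particle number and statistics, and for pair potentials of arbitrary shape. Unless the potential is constant, not even the density can follow the scaling law during a time interval. If the Wigner function follows it at a single nontrivial instant, the potential must be a constant plus a rational function of degree $-\ell$, with $\ell\geq4$ even, and the accumulated oscillator phase must be a multiple of $2\pi/\ell$. Two-particle examples show that all these exceptional phases occur, so the conjecture is false at isolated times. The Lieb-Liniger gas has no exceptions at any coupling. When the interactions are kept on, we prove that a ground state follows the scaling law after all weak trap quenches only if the potential is scale invariant.
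\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An ultracold gas is usually observed after its trap has been changed or removed \cite{Bloch}. The interactions may act during the subsequent motion, or they may be turned off at its start, in which case the motion is called ballistic. In both situations the images are easiest to interpret when the cloud is simply a magnified copy of the initial one. Several systems are known to behave exactly in this way. The purpose of this work is to find out whether there are any others.

We consider $N\geq2$ identical bosons or fermions in $d$ dimensions, in units where $\hbar$, the mass and the initial trap frequency are equal to one. For $t<0$ the Hamiltonian is
\begin{equation}
H_0=\sum_{i=1}^N h_i+V(\bx),\qquad h=\frac{\bp^2+\br^2}{2},\qquad V(\bx)=\sum_{i<j}v(\br_i-\br_j),
\label{H0}
\end{equation}
where $\bx=(\br_1,\dots,\br_N)$. The pair potential $v$ is real, even, spin independent, and bounded on compact sets that avoid the origin. We assume that the sum over pairs of its negative part is form bounded by the kinetic energy, with relative bound smaller than one. No smoothness, isotropy, sign or decay is required, and potentials that agree almost everywhere are identified. For $d=1$ a contact term $g\sum_{i<j}\delta(x_i-x_j)$, with $-\infty<g\leq+\infty$, may be added. The operator $H_0$ is defined by its quadratic form and has a discrete spectrum.

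The gas is prepared in a normalized eigenstate, $H_0\Phi_0=E\Phi_0$. Writing $X=(\br_2,\dots,\br_N)$, with sums over spins understood, its one-body density matrix and Wigner function are
\begin{equation}
\gamma_0(\br,\br')=N\int dX\,\Phi_0(\br,X)\Phi_0^*(\br',X),\qquad
W_0(\br,\bp)=\int d\mathbf{s}\,\gamma_0(\br+\tfrac{\mathbf{s}}2,\br-\tfrac{\mathbf{s}}2)\,e^{-i\bp\cdot\mathbf{s}}.
\end{equation}
The density $\rho_0(\br)$ and the momentum distribution $n_0(\bp)$ are the integrals of $W_0/(2\pi)^d$ over $\bp$ and over $\br$, respectively. For $t>0$ the trap has an arbitrary piecewise continuous squared frequency $\omega^2(t)$. We define a scaling factor $b(t)$ and a phase $\tau(t)$ by
\begin{equation}
\ddot b+\omega^2(t)\,b=b^{-3},\qquad b(0)=1,\quad\dot b(0)=0,\qquad \tau(t)=\int_0^t\frac{dt'}{b^2(t')}.
\label{ermakov}
\end{equation}
By the scaling law we mean the statement that the Wigner function and the density at time $t$ are
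\begin{equation}
W_{\rm sc}(\br,\bp;t)=W_0\left(\frac{\br}{b},\,b\bp-\dot b\,\br\right),\qquad
\rho_{\rm sc}(\br;t)=\frac{1}{b^{d}}\,\rho_0\left(\frac{\br}{b}\right).
\label{scaling}
\end{equation}

For ideal fermions after a sudden change of frequency, this law was obtained by Dean et al.\ \cite{Dean} in one dimension and by Bencheikh and Nieto \cite{BN} in $d$ dimensions. It also holds when scale invariant interactions are kept on \cite{PR,Gritsev}, as in the Calogero-Sutherland model \cite{Sutherland}, the Tonks-Girardeau gas \cite{Minguzzi} and the unitary Fermi gas \cite{Castin,WC}. Maki and Zhou \cite{Maki} have studied its phase space form for such gases. All these results give sufficient conditions.

In the opposite direction, it was conjectured in Sec.~III\,A of Ref.~\cite{BN} that the ballistic Wigner function of an initially interacting gas differs from $W_{\rm sc}$. Two familiar facts support this in special cases. A nonzero virial $\langle\bx\cdot\nabla V\rangle$ makes the second moments of $n_0$ and $\rho_0$ unequal. A nonzero contact gives $n_0$ a $1/p^4$ tail \cite{Olshanii,Tan}, which shows up in the density of a ballistically expanding cloud \cite{Qu,Corson}. Neither fact helps for a smooth potential and a state with zero virial. We shall see that counterexamples do exist in that case. To our knowledge, no general necessary condition has been given before.

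The paper is organized as follows. In Section~\ref{ballistic} we determine when a ballistic evolution can obey Eq.~\eqref{scaling}, show by examples that the conditions on the phase and on the degree of the potential are sharp, and treat zero-range interactions. In Section~\ref{nonballistic} we keep the interactions on and prove a converse to the known scaling solutions. Section~\ref{remarks} contains the conclusions, and three appendices supply the analytic estimates.

\section{Scaling law for the Wigner function of an initially interacting gas in ballistic evolution}
\label{ballistic}

Once the interactions are removed, the one-body density matrix evolves under a quadratic one-body Hamiltonian, so its Wigner function is constant along classical trajectories \cite{Moyal,BN}. We use the variables $\bR=\br/b$ and $\bP=b\bp-\dot b\,\br$ of Lewis and Riesenfeld \cite{Lewis}. From $\dot\br=\bp$, $\dot\bp=-\omega^2\br$ and Eq.~\eqref{ermakov} one finds $d\bR/d\tau=\bP$ and $d\bP/d\tau=-\bR$. Hence
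\begin{equation}
W_{\rm bal}(\br,\bp;t)=W_0(\bR\cos\tau-\bP\sin\tau,\ \bR\sin\tau+\bP\cos\tau).
\label{Wbal}
\end{equation}
As a function of $(\bR,\bP)$, this is the Wigner function of $\gamma_\tau=e^{-i\tau h}\gamma_0e^{i\tau h}$. If $\rho_\tau$ denotes the density of $\gamma_\tau$, then $\rho_{\rm bal}(\br;t)=b^{-d}\rho_\tau(\br/b)$, and at any given time
\begin{equation}
W_{\rm bal}=W_{\rm sc}\iff\gamma_\tau=\gamma_0,\qquad\qquad
\rho_{\rm bal}=\rho_{\rm sc}\iff\rho_\tau=\rho_0 .
\label{equiv}
\end{equation}
Every eigenstate of the ideal gas has $\gamma_\tau=\gamma_0$, which gives the scaling law of Ref.~\cite{BN}. The phases $\tau\in\pi\mathbb{Z}$ are trivial, since the rotation in Eq.~\eqref{Wbal} is then the identity or the inversion. After a sudden change to a frequency $\omega$ one has $\tan\tau=\omega^{-1}\tan\omega t$, so these phases correspond to half periods of the new trap. At a quarter period $\tau=\pi/2$, and $\rho_{\pi/2}=n_0$ \cite{Murthy,BN}. In a free expansion $\tau=\arctan t$.

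We call degree of a rational function the degree of its numerator minus that of its denominator. Our main result consists of two statements, valid for any eigenstate $\Phi_0$ and any nonconstant $v$.

\medskip\noindent
(I) \emph{Suppose that $W_{\rm bal}=W_{\rm sc}$ at one time with $\tau\notin\pi\mathbb{Z}$, or only that $\rho_{\rm bal}=\rho_{\rm sc}$ at one time with $\tau\in\pi/2+\pi\mathbb{Z}$. Then $e^{\bx^2/2}\Phi_0$ is a polynomial, there is a constant $v_\infty$ such that $v-v_\infty$ is a rational function of even degree $-\ell\leq-4$, and}
\begin{equation}
\ell\,\tau\in2\pi\mathbb{Z}.
\label{resonance}
\end{equation}

\noindent
(II) \emph{There is no time interval, however short, on which $\rho_{\rm bal}=\rho_{\rm sc}$.}
\medskip

The proof has two steps. The scaling law first confines each particle to finitely many oscillator shells. The Schr\"odinger equation then fixes the interference between the highest of these shells.

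\subsection{Restriction to finitely many oscillator shells}

We show in Appendix~A that for every eigenstate there is an integer $M\geq0$ such that the bound
\begin{equation}
\int d\br\,\frac{e^{\br^2}}{(1+\br^2)^{M}}\,\rho_\theta(\br)<\infty
\label{tail}
\end{equation}
holds at the phase $\theta=0$. In Appendix~B we prove the following version of Hardy's uncertainty principle \cite{Hardy,Hogan,Vemuri}. Suppose that Eq.~\eqref{tail} holds for finitely many phases $\theta_j$, such that the lines $e^{-i\theta_j}\mathbb{R}$ divide the complex plane into sectors of opening at most $\pi/2$. Then $\Phi_0$ has no component in the shells $h_1=k+d/2$ with $k>M$.

Both hypotheses of (I) provide such phases. If the densities agree at $\tau\in\pi/2+\pi\mathbb{Z}$, we take $0$ and $\tau$. If $\gamma_\tau=\gamma_0$, then $\gamma_{j\tau}=\gamma_0$ for every integer $j$. For $\tau\notin\pi\mathbb{Z}$, the multiples of $\tau$ modulo $\pi$ are either dense or equally spaced by $\pi/q$ with $q\geq2$, so finitely many of them suffice. By exchange symmetry the restriction to finitely many shells applies to every particle. Therefore
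\begin{equation}
\Phi_0(\bx)=\mathcal{P}(\bx)\,e^{-\bx^2/2},
\label{poly}
\end{equation}
with $\mathcal{P}$ a polynomial, which is spinor valued if the particles have spin.

\subsection{Exact deviation from the scaling law at large distances}
\label{deviation}

We now assume Eq.~\eqref{poly} and move one particle far from the others, as is done in the study of electronic densities \cite{Katriel}. Decomposing $\Phi_0$ into the shells of the first particle, we write
\begin{equation}
\Phi_0(\br,X)=e^{-\br^2/2}\sum_{k=0}^{K}Q_k(\br,X),\qquad Q_k=e^{-\nabla_{\br}^2/4}F_k,\qquad F_K\neq0 .
\label{shells}
\end{equation}
Here $Q_k$ is a combination of Hermite polynomials of total degree $k$ in $\br$, and $F_k$ is its homogeneous part of degree $k$. Their coefficients are polynomials in $X$ multiplied by $e^{-X^2/2}$. Let $H'$ be the differential expression \eqref{H0} for the particles $2,\dots,N$, and let $E_k=E-k-d/2$. The Schr\"odinger equation reads, almost everywhere,
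\begin{equation}
e^{-\nabla_{\br}^2/4}\sum_{k=0}^K(E_k-H')F_k(\br,X)=\Big[\sum_{j=2}^Nv(\br-\br_j)\Big]\sum_{k=0}^KQ_k(\br,X).
\label{key}
\end{equation}

Let us first show that $v$ is rational. We choose a nonzero spin component. For almost every $X$, Eq.~\eqref{key} has the form $A_X(\br)=B_X(\br)\sum_jv(\br-\br_j)$, where $A_X$ and $B_X\neq0$ are polynomials of degree at most $K$. Take a sequence of such points $X\to0$, and normalize the pair $(A_X,B_X)$ to unit length in its finite-dimensional space. Along a subsequence the pair converges to some $(A,B)\neq(0,0)$. Translations are continuous in $L^1_{\rm loc}(\mathbb{R}^d\setminus\{0\})$, so along a further subsequence $v(\br-\br_j)\to v(\br)$ almost everywhere. Thus $A=(N-1)vB$. This forces $B\neq0$, and $v$ is rational.

Let $-\ell$ be the degree of $v$. Let $c(\br)$ be the ratio of the leading homogeneous parts of its numerator and denominator. For generic $\br$, meaning outside the zero set of a nonzero homogeneous polynomial, we have
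\begin{equation}
v(s\br-\br_j)=s^{-\ell}\left[c(\br)+O(1/s)\right],\qquad s\to\infty .
\end{equation}
Since $v$ is real and even, $c$ is real and $\ell$ is even. At the point $s\br$, the right-hand side of Eq.~\eqref{key} behaves as $(N-1)c(\br)F_K(\br,X)s^{K-\ell}$. The left-hand side is a polynomial of degree at most $K$, so $\ell\geq0$.

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $X$ and the spins. We shall use the fact that $H'$ is symmetric on those functions $G$ for which both $G$ and $H'G$ are polynomials times $e^{-X^2/2}$. Indeed, the oscillator part is symmetric on such functions, and the interaction part is multiplication by a real function, with a square integrable result.

Suppose that $\ell=0$. The terms of degree $K$ in Eq.~\eqref{key} give $H'F_K=[E_K-(N-1)c(\br)]F_K$. The functions $F_K(\br,\cdot)$ belonging to different values of $c(\br)$ are therefore orthogonal. They all lie in a finite-dimensional space, so $c$ takes finitely many values. Being rational, it is a constant $v_\infty$. We subtract $v_\infty$ from $v$ and shift $E$ accordingly. Since $v$ is not constant, what remains is a nonzero rational function of negative degree. We may thus assume from now on that $\ell\geq2$.

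The operator $e^{-\nabla_{\br}^2/4}$ changes neither the degree nor the leading part of a polynomial. Comparing the two sides of Eq.~\eqref{key} at large $s$, we find that $\ell\leq K$ and
\begin{align}
(E_k-H')F_k&=0,\qquad K-\ell<k\leq K,\label{top}\\
(E_{K-\ell}-H')F_{K-\ell}&=(N-1)\,c\,F_K .\label{next}
\end{align}
We take the scalar product of Eq.~\eqref{next} with $F_K$, and use $H'F_K=E_KF_K$ and $E_{K-\ell}-E_K=\ell$. This gives
\begin{equation}
\langle F_K(\br),F_{K-\ell}(\br)\rangle=\frac{N-1}{\ell}\,c(\br)\,\|F_K(\br)\|^2 .
\label{overlap}
\end{equation}

The density at phase $\tau$ is
\begin{equation}
\rho_\tau(\br)=Ne^{-\br^2}\sum_{k,k'=0}^Ke^{i(k-k')\tau}\langle Q_k(\br),Q_{k'}(\br)\rangle .
\end{equation}
The terms with $k=k'$ drop out of $\rho_\tau-\rho_0$. The terms with $k\neq k'$ and $k,k'>K-\ell$ vanish, because by Eq.~\eqref{top} $Q_k$ and $Q_{k'}$ are eigenfunctions of $H'$ with different eigenvalues. Each remaining term has degree at most $k+k'\leq2K-\ell$, and $k+k'=2K-\ell$ only for $\{k,k'\}=\{K,K-\ell\}$. The leading part of $e^{\br^2}\rho_0$ is $N\|F_K\|^2$. Using Eq.~\eqref{overlap} we arrive, for a generic unit vector $\be$, at
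\begin{equation}
\frac{\rho_\tau(s\be)}{\rho_0(s\be)}=1-\frac{4(N-1)}{\ell}\,\sin^2\left(\frac{\ell\tau}{2}\right)\frac{c(\be)}{s^{\ell}}+O(s^{-\ell-1}),\qquad s\to\infty .
\label{ratio}
\end{equation}
For a state of the form \eqref{poly}, the relative deviation from the scaling law is thus proportional to the tail of the pair potential, with a coefficient that does not depend on the state.

If $\rho_\tau=\rho_0$, Eq.~\eqref{ratio} gives $\ell\tau\in2\pi\mathbb{Z}$. For $\tau\notin\pi\mathbb{Z}$ this excludes $\ell=2$, which ends the proof of (I).

To prove (II), suppose that $\rho_\tau=\rho_0$ on an interval of phases. We show at the end of Appendix~B that $\rho_\tau$ is then analytic in $\tau$, so the equality holds for all $\tau$. The phase $\pi/2$ gives Eq.~\eqref{poly}. Equation~\eqref{ratio} then requires $\ell\tau\in2\pi\mathbb{Z}$ for every $\tau$, which is impossible.

\subsection{Consequences for common potentials and for the transport equation}

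By (I), the scaling law for the Wigner function fails for every nonconstant potential when $\tau/\pi$ is irrational. It fails at all nontrivial phases if $v$ is not rational, which covers the finite-range, Gaussian, Yukawa and Coulomb potentials. The same is true of the harmonic and inverse-square potentials, whose degrees are not allowed.

A potential behaving as $a|\br|^{-\sigma}$ at the origin, with $a>0$ and $\sigma>2$, is also incompatible with Eq.~\eqref{poly}. Indeed, if $\mathcal{P}$ vanishes to order exactly $k\geq0$ in $\br_1-\br_2$, then $V\Phi_0$ is of order $|\br_1-\br_2|^{k-\sigma}$ along generic directions, while all other terms in the Schr\"odinger equation are $O(|\br_1-\br_2|^{k-2})$. This disposes of the Lennard-Jones potential and of the remaining power laws.

The argument gives more for a potential that is not rational. In that case Eq.~\eqref{tail} cannot hold at $\theta=\pi/2$, so
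\begin{equation}
\int d\bp\,\frac{e^{\bp^2}}{(1+\bp^2)^M}\,n_0(\bp)=\infty\qquad\text{for every }M .
\end{equation}
The ratio $n_0(\bp)/\rho_0(\bp)$ is then not bounded by any polynomial, however weak or smooth the interaction may be.

Maki and Zhou \cite{Maki} observed that, for strongly interacting scale invariant gases, $W_{\rm sc}$ appears to solve the collisionless transport equation if $W_0$ has an equilibrium form. A direct calculation gives
\begin{equation}
\left(\partial_t+\bp\cdot\nabla_{\br}-\omega^2\br\cdot\nabla_{\bp}\right)W_{\rm sc}
=b^{-2}\left(\bP\cdot\nabla_{\bR}-\bR\cdot\nabla_{\bP}\right)W_0(\bR,\bP).
\end{equation}
The right-hand side vanishes only if $\gamma_\tau=\gamma_0$ for all $\tau$. By (II), and by Section~\ref{contact} for zero-range forces, the exact Wigner function of an eigenstate in which the interaction acts never has the required form. This also distinguishes the ordinary Wigner function of the trapped Calogero model from the distribution built from its Lax matrices, for which Sarkar \cite{Sarkar} has recently obtained the collisionless equation.

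\subsection{Case of two particles interacting through a rational potential}
\label{example}

We now show that every pair $(\ell,\tau)$ allowed by Eq.~\eqref{resonance} occurs, in every dimension. The construction is of the kind used for nonpolynomial oscillators \cite{Flessas}. Take two spinless bosons, let $\by=(\br_1-\br_2)/\sqrt2$ and $\ell=2n$, and set
\begin{equation}
\mathcal{P}(\by)=a+(-1)^nL_n^{(d/2-1)}(\by^2),\qquad v(\br)=\frac{2na}{\mathcal{P}(\br/\sqrt2)} .
\end{equation}
Here $L_n^{(\alpha)}$ is a Laguerre polynomial, and $a>0$ is large enough that $\mathcal{P}>0$. The potential is positive, smooth, bounded and of degree $-\ell$.

The function $\Phi_0\propto\mathcal{P}(\by)e^{-\bx^2/2}$ is the sum of two eigenfunctions of $h_1+h_2$, with energies $d$ and $d+2n$. Therefore
\begin{equation}
(h_1+h_2+v-d)\,\mathcal{P}e^{-\bx^2/2}=\left[2n(\mathcal{P}-a)+2na\right]e^{-\bx^2/2}=2n\,\mathcal{P}e^{-\bx^2/2}.
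\end{equation}
Thus $\Phi_0$ is an eigenstate of $H_0$, and it is the ground state because it is positive. When $\ell\tau\in2\pi\mathbb{Z}$, its two components acquire the same phase under $e^{-i\tau(h_1+h_2)}$. Then $\gamma_\tau=\gamma_0$, and $W_{\rm bal}=W_{\rm sc}$ exactly.

For instance, in $d=1$ the potential and ground state
\begin{equation}
v(x)=\frac{36}{x^4-6x^2+12},\qquad
\Phi_0\propto\left[(x_1-x_2)^4-6(x_1-x_2)^2+12\right]e^{-(x_1^2+x_2^2)/2}
\end{equation}
have $E=5$ and $\ell=4$. The momentum distribution of this interacting pair coincides with its density. After any sudden change of frequency, its ballistic Wigner function obeys the scaling law at the multiples of the quarter period. By Eq.~\eqref{ratio}, it does so at no other time.

\subsection{Case of zero-range interactions}
\label{contact}

Let $d=1$, $v=0$ and $g\neq0$, including $g=\infty$. The derivation of Eq.~\eqref{poly} is unchanged, under either hypothesis of (I) or if the densities agree on a time interval. A smooth function satisfies the contact condition only if it vanishes on the planes $x_i=x_j$. It also solves $\sum_ih_i\Phi_0=E\Phi_0$ everywhere, by continuity. The scaling law therefore holds only for eigenstates of the ideal gas that do not feel the interaction, and for those it holds at all times.

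Spinless bosons have no such states. The polynomial $\mathcal{P}$ would be even in $x_1-x_2$, and would begin with a power $(x_1-x_2)^k$ with $k\geq2$. The kinetic energy would then produce a term $(x_1-x_2)^{k-2}$ that nothing cancels. We conclude that \emph{$W_{\rm bal}\neq W_{\rm sc}$ at every $\tau\notin\pi\mathbb{Z}$, for every eigenstate of the trapped Lieb-Liniger gas at every nonzero coupling.}

The unitary Fermi gas in $d=3$ can be treated in the same way. Its trapped eigenstates are finite sums of terms, each equal to $e^{-\bx^2/2}$ times a Laguerre polynomial in $\bx^2$ times a homogeneous function of $\bx$ \cite{WC}. This gives Eq.~\eqref{tail} at $\theta=0$ directly, so the scaling law again implies Eq.~\eqref{poly}. The state then has no $1/|\br_i-\br_j|$ singularity, and is an eigenstate of the ideal gas.

\section{Scaling law for the Wigner function when the interactions are kept after the quench}
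\label{nonballistic}

Let the frequency now change suddenly from $1$ to $\omega$, with the interaction unchanged. The gas evolves with $H_\lambda=H_0+\lambda\bx^2$, where $\lambda=(\omega^2-1)/2$. We take $\Phi_0$ to be a ground state. If the ground level is degenerate, we choose $\Phi_0$ from a basis that diagonalizes $\bx^2$ within that level. We write $I(t)=\langle\bx^2\rangle_t$ and $I_0=I(0)$. The scaling law implies
\begin{equation}
I(t)=b^2(t)\,I_0,\qquad b^2(t)=1-\frac{2\lambda}{\omega^2}\sin^2\omega t .
\label{radius}
\end{equation}
Equation~\eqref{scaling} is known to hold if $v$ is homogeneous of degree $-2$, up to a constant \cite{PR,Gritsev}. We prove the converse, using only Eq.~\eqref{radius}.

\medskip\noindent
(III) \emph{Suppose that Eq.~\eqref{radius} holds on a fixed interval $0\leq t\leq t_0$, for a sequence of frequencies $\omega\neq1$ tending to $1$. Then there is a constant $v_\infty$ such that $v(s\br)-v_\infty=s^{-2}[v(\br)-v_\infty]$ for all $s>0$.}
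\medskip

The proof uses the spectral weights of the monopole operator, which are familiar from sum rules \cite{Stringari}. Conservation of $\langle H_\lambda\rangle$ and Eq.~\eqref{radius} give
\begin{equation}
\langle H_0-E\rangle_t=\lambda\,[I_0-I(t)]=\frac{2\lambda^2I_0}{\omega^2}\sin^2\omega t .
\label{energy}
\end{equation}
Let $\Phi_n$ be the excited states of $H_0$ and $\Delta_n>0$ their excitation energies. We set $w_n=\Delta_n|\langle\Phi_n|\bx^2|\Phi_0\rangle|^2$. In Appendix~C we show that $\sum_nw_n<\infty$ and
\begin{equation}
\lim_{\lambda\to0}\frac{\langle H_0-E\rangle_t}{\lambda^2}=\sum_nw_n\,\frac{2(1-\cos\Delta_nt)}{\Delta_n^2}.
\label{response}
\end{equation}
Comparing with Eq.~\eqref{energy} and differentiating twice, we obtain
\begin{equation}
\sum_nw_n\cos\Delta_nt=2I_0\cos2t,\qquad0\leq t\leq t_0 .
\end{equation}
This identity, used at the times $0$, $t$ and $2t$, gives $\sum_nw_n(\cos\Delta_nt-\cos2t)^2=0$ for $t\leq t_0/2$. Since $w_n\geq0$, only states with $\Delta_n=2$ carry weight. By our choice of $\Phi_0$, the function $(\bx^2-I_0)\Phi_0$ is orthogonal to the ground level. It is therefore an eigenfunction with energy $E+2$.

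Let $\Omega$ be the set where all positions are distinct. On $\Omega$ one has
\[
(H_0-E)\left[(\bx^2-I_0)\Phi_0\right]=-2\,\bx\cdot\nabla\Phi_0-Nd\,\Phi_0 .
\]
Equating this to $2(\bx^2-I_0)\Phi_0$, we find
\begin{equation}
\Phi_0=e^{-\bx^2/2}\,G(\bx),\qquad\bx\cdot\nabla G=\nu G,\qquad\nu=I_0-Nd/2 .
\label{homog}
\end{equation}
Thus $G$ is homogeneous, and the Schr\"odinger equation on $\Omega$ becomes
\begin{equation}
(V-E+I_0)\,G=\tfrac12\nabla^2G .
\label{Geq}
\end{equation}

A solution of a Schr\"odinger equation with a locally bounded potential on a connected open set vanishes identically if it vanishes on a set of positive measure \cite{FG}. The set $\Omega$ is connected for $d\geq2$, and for $d=1$ its components are related by exchange symmetry. Hence $G\neq0$ almost everywhere, and Eq.~\eqref{Geq} shows that $V-E+I_0$ is homogeneous of degree $-2$.

It remains to pass from $V$ to $v$. Put $v_\infty=2(E-I_0)/[N(N-1)]$ and $u_s(\br)=s^2[v(s\br)-v_\infty]-[v(\br)-v_\infty]$. Then $\sum_{i<j}u_s(\br_i-\br_j)=0$, so $\sum_{j\geq2}u_s(\br-\br_j)$ does not depend on $\br$. Letting $X\to0$ as in Section~\ref{deviation}, we see that $u_s$ is constant. The constant must be zero, which proves (III).

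Equation~\eqref{homog} also applies to the Lieb-Liniger gas with finite $g\neq0$. The contact condition is $(\partial_1-\partial_2)G=gG$ at $x_1=x_2+0$, and its two sides are homogeneous of degrees $\nu-1$ and $\nu$. Both must vanish. The Cauchy data of $\Phi_0$ on the contact plane are then zero, and uniqueness for the Cauchy problem gives $\Phi_0=0$. The ground state of this gas therefore obeys the scaling law after all weak quenches only for $g=0$ and $g=\infty$.

\section{Concluding remarks}
\label{remarks}

We have shown that the known sufficient conditions for the scaling law are also necessary. In a ballistic evolution from an eigenstate, the law holds on a time interval if and only if the initial state is an eigenstate of the ideal gas. When a pair potential is kept on, the ground states obey the law after all weak quenches if and only if the potential is homogeneous of degree $-2$, up to a constant.

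The conjecture of Ref.~\cite{BN} is thus true when the two Wigner functions are compared as functions of time. At a single nontrivial instant it can fail, but only for rational potentials and at the phases \eqref{resonance}. All these phases are realized with two particles.

We do not know whether such exceptions exist for $N\geq3$. Anisotropic traps and thermal initial states are not covered by our proofs. The thermal case will need a different argument, because Eq.~\eqref{tail} fails at nonzero temperature even for the ideal gas.

\section*{Appendix A. Derivation of Eq.~\eqref{tail} for the initial density}

We use Agmon's method of exponential weights \cite{Agmon}. Let $\mathcal{E}$ be the quadratic form of the Hamiltonian without the trap. By our assumptions $\mathcal{E}[\Phi]\geq-\beta\int|\Phi|^2$ for some constant $\beta$. Let $f$ be a real, bounded, Lipschitz function of $|\bx|$. Multiplication by $e^f$ preserves the form domain, and
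\[
\mathrm{Re}\left[\nabla(e^{2f}\Phi_0)^*\cdot\nabla\Phi_0\right]=|\nabla(e^f\Phi_0)|^2-|\nabla f|^2e^{2f}|\Phi_0|^2 .
\]
The potential and contact terms commute with this multiplication. Testing the eigenvalue equation with $e^{2f}\Phi_0$ therefore gives
\begin{equation}
\mathcal{E}[e^f\Phi_0]+\int d\bx\left(\tfrac12\bx^2-\tfrac12|\nabla f|^2-E\right)e^{2f}|\Phi_0|^2=0,
\label{A1}
\end{equation}
and consequently
\begin{equation}
\int d\bx\left(\tfrac12\bx^2-\tfrac12|\nabla f|^2-E-\beta\right)e^{2f}|\Phi_0|^2\leq0 .
\label{A2}
\end{equation}

Choose a nonnegative integer $M>E+\beta+1$, and take
\[
f(\bx)=\varphi\big(\min(|\bx|,L)\big),\qquad\varphi(s)=\tfrac12s^2-\tfrac M2\ln(1+s^2).
\]
Since $\frac12[s^2-\varphi'(s)^2]\to M$ as $s\to\infty$, there is a radius $L_0$, independent of $L$, beyond which the bracket in Eq.~\eqref{A2} is at least $1$. For $L>L_0$ the contribution of the ball $|\bx|\leq L_0$ does not depend on $L$. Hence $\int e^{2f}|\Phi_0|^2$ is bounded uniformly in $L$, and Fatou's lemma gives
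\begin{equation}
\int d\bx\,\frac{e^{\bx^2}}{(1+\bx^2)^M}\,|\Phi_0|^2<\infty .
\label{A3}
\end{equation}
The function $e^u(1+u)^{-M}$ is positive and continuous for $u\geq0$, and increasing for large $u$. Its value at $\br_1^2$ is thus at most a constant times its value at $\bx^2$. Integration over $X$ gives Eq.~\eqref{tail} for $\theta=0$.

\section*{Appendix B. Gaussian bounds at several phases}

We apply the Phragm\'en-Lindel\"of principle to the Bargmann transform \cite{Bargmann}, following the method of Refs.~\cite{Vemuri,Garg}. Hardy's theorem was related to rotations in Ref.~\cite{Hogan}. We give the details because we need a vector-valued version with integral bounds.

For $\bz\in\mathbb{C}^d$ we define the entire function
\begin{equation}
F(\bz)=\pi^{-d/2}\int d\br\;e^{-(\br-\bz)^2}\,e^{\br^2/2}\,\Phi_0(\br,\cdot),
\end{equation}
with values in the Hilbert space of $X$ and the spins. By the generating function of the Hermite polynomials $\mathcal{H}_\alpha$, this transform maps $\mathcal{H}_\alpha(\br)e^{-\br^2/2}$ to $(2\bz)^\alpha$. The homogeneous part $F_k$ of $F$ is therefore the image of the component $\Phi^{(k)}$ of $\Phi_0$ in the shell $h_1=k+d/2$, in agreement with Eq.~\eqref{shells}.

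The function $\Psi_\theta=\sum_ke^{-ik\theta}\Phi^{(k)}$ has the transform $F(e^{-i\theta}\bz)$, and $N\|\Psi_\theta(\br,\cdot)\|^2=\rho_\theta(\br)$. We also have $|e^{-(\br-\bz)^2}|=e^{|\mathrm{Im}\,\bz|^2-(\br-\mathrm{Re}\,\bz)^2}$. If Eq.~\eqref{tail} holds at $\theta$, the Cauchy-Schwarz inequality then gives
\begin{equation}
\|F(e^{-i\theta}\bz)\|\leq C\,(1+|\bz|)^M\,e^{|\mathrm{Im}\,\bz|^2}.
\label{B1}
\end{equation}

Fix a real unit vector $\be$ and a vector $\chi$ of the Hilbert space, and let $f(\zeta)=\langle\chi,F(\zeta\be)\rangle$. By Eq.~\eqref{B1}, for each of the phases $\theta_j$,
\begin{equation}
|f(\zeta)|\leq C(1+|\zeta|)^M\exp\left[\mathrm{dist}(\zeta,e^{-i\theta_j}\mathbb{R})^2\right].
\label{B2}
\end{equation}
Consider one of the sectors between these lines. After a rotation it is $0\leq\arg\zeta\leq\alpha$, with $\alpha\leq\pi/2$. The function $\tilde f=f/(1+\zeta)^M$ is bounded on its two sides. The Phragm\'en-Lindel\"of principle states that a holomorphic function of growth $O(e^{c|\zeta|^2})$, in a sector of opening less than $\pi/2$, is bounded by its supremum on the sides. So $\tilde f$ is bounded in the sector if $\alpha<\pi/2$.

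If $\alpha=\pi/2$, write $\zeta=\xi+i\eta$. Equation~\eqref{B2} gives $|\tilde f|\leq C'e^{\min(\xi^2,\eta^2)}$. For $\epsilon>0$ we have $|e^{i\epsilon\zeta^2}|=e^{-2\epsilon\xi\eta}$, so $|\tilde fe^{i\epsilon\zeta^2}|\leq C'$ on the positive real axis and in the region $0\leq\xi\leq2\epsilon\eta$. The rest of the quadrant is a sector of opening less than $\pi/2$, so the same bound holds there. Letting $\epsilon\to0$ gives $|\tilde f|\leq C'$.

Thus $f(\zeta)=O(|\zeta|^M)$ at infinity in the whole plane, and $f$ is a polynomial of degree at most $M$. This holds for all $\chi$ and all real $\be$. Hence $F_k=0$, and so $\Phi^{(k)}=0$, for $k>M$.

Finally we prove the analyticity used for (II). If $\rho_\tau=\rho_0$ on an interval, Eq.~\eqref{B1} holds at $0$ and at some $\theta\notin\pi\mathbb{Z}$. Since
\[
|\mathrm{Im}\,\bz|^2+|\mathrm{Im}(e^{i\theta}\bz)|^2\leq(1+|\cos\theta|)\,|\bz|^2,
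\]
the geometric mean of the two bounds gives $\|F(\bz)\|\leq Ce^{\kappa|\bz|^2}$ with some $\kappa<1$. Up to a constant factor, the transform is an isometry into the space with weight $e^{-2|\bz|^2}$ on $\mathbb{C}^d$, as one checks on the Hermite functions. For $\mu>1$ with $\kappa\mu^2<1$, the function $F(\mu\bz)$ has a finite norm in that space. This means that $\sum_k\mu^{2k}\int|\Phi^{(k)}|^2<\infty$. Hence $\Psi_\tau$ is a real analytic function of $\tau$ with values in $L^2$. It follows that $\int\rho_\tau u\,d\br$ is real analytic in $\tau$ for every bounded function $u$.

\section*{Appendix C. Derivation of Eq.~\eqref{response}}

Let $\mathcal{Q}$ be the form domain of $H_0$, with the squared norm $\langle H_0+\beta+1\rangle$. We use Eq.~\eqref{A1} with $e^f=1+\min(\bx^2,L^2)$. By Eq.~\eqref{A3}, the functions $e^f\Phi_0$ stay bounded in $\mathcal{Q}$ as $L\to\infty$. Therefore $\bx^2\Phi_0\in\mathcal{Q}$, which means that $\sum_nw_n<\infty$.

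Since $(H_\lambda-E)\Phi_0=\lambda\bx^2\Phi_0$, the evolved state satisfies
\begin{equation}
e^{iEt}\Phi(t)=\Phi_0-i\lambda\,\chi_\lambda(t),\qquad
\chi_\lambda(t)=\int_0^tds\;e^{-i(H_\lambda-E)s}\,\bx^2\Phi_0 .
\end{equation}
Consequently $\langle H_0-E\rangle_t=\lambda^2\langle\chi_\lambda|H_0-E|\chi_\lambda\rangle$.

From $\bx^2\leq2(H_0+\beta)$ we obtain, for $|\lambda|<1/2$,
\begin{equation}
(1-2|\lambda|)(H_0+\beta+1)\leq H_\lambda+\beta+1\leq(1+2|\lambda|)(H_0+\beta+1).
\label{C1}
\end{equation}
The resolvents therefore converge as $\lambda\to0$, and $e^{-iH_\lambda s}\psi\to e^{-iH_0s}\psi$ in $L^2$. For $\psi\in\mathcal{Q}$, Eq.~\eqref{C1} and the conservation of $H_\lambda$ show that the $\mathcal{Q}$ norm of $e^{-iH_\lambda s}\psi$ tends to that of $e^{-iH_0s}\psi$, uniformly in $s$. Convergence in $L^2$ with bounded $\mathcal{Q}$ norms gives weak convergence in $\mathcal{Q}$, and convergence of the norms makes it strong. By dominated convergence, $\chi_\lambda(t)\to\chi_0(t)$ in $\mathcal{Q}$. Expanding $\chi_0(t)$ in the eigenstates of $H_0$ gives Eq.~\eqref{response}.

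\begin{thebibliography}{99}

\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).

\bibitem{Dean} D. S. Dean, P. Le Doussal, S. N. Majumdar, and G. Schehr, EPL \textbf{126}, 20006 (2019).

\bibitem{BN} K. Bencheikh and L. M. Nieto, \emph{Exact results for nonequilibrium dynamics in Wigner phase space}, arXiv:1910.07403.

\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).

\bibitem{Gritsev} V. Gritsev, P. Barmettler, and E. Demler, New J. Phys. \textbf{12}, 113005 (2010).

\bibitem{Sutherland} B. Sutherland, Phys. Rev. Lett. \textbf{80}, 3678 (1998).

\bibitem{Minguzzi} A. Minguzzi and D. M. Gangardt, Phys. Rev. Lett. \textbf{94}, 240404 (2005).

\bibitem{Castin} Y. Castin, C. R. Physique \textbf{5}, 407 (2004).

\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. A \textbf{74}, 053604 (2006).

\bibitem{Maki} J. Maki and F. Zhou, \emph{Signatures of conformal symmetry in the dynamics of quantum gases: a cyclic quantum state and entanglement entropy}, arXiv:2404.15827.

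\bibitem{Olshanii} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).

\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2952 (2008).

\bibitem{Qu} C. Qu, L. P. Pitaevskii, and S. Stringari, \emph{Expansion of harmonically trapped interacting particles and time dependence of the contact}, arXiv:1608.08566.

\bibitem{Corson} J. P. Corson and J. L. Bohn, \emph{Ballistic quench-induced correlation waves in ultracold gases}, arXiv:1605.03169.

\bibitem{Moyal} J. E. Moyal, Proc. Cambridge Philos. Soc. \textbf{45}, 99 (1949).

\bibitem{Lewis} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. \textbf{10}, 1458 (1969).

\bibitem{Murthy} P. A. Murthy et al., Phys. Rev. A \textbf{90}, 043611 (2014).

\bibitem{Hardy} G. H. Hardy, J. London Math. Soc. \textbf{8}, 227 (1933).

\bibitem{Hogan} J. A. Hogan and J. D. Lakey, \emph{Hardy's theorem and rotations}, Proc. Amer. Math. Soc. \textbf{134}, 1459 (2006).

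\bibitem{Vemuri} M. K. Vemuri, \emph{Hermite expansions and Hardy's theorem}, arXiv:0801.2234.

\bibitem{Katriel} J. Katriel and E. R. Davidson, Proc. Natl. Acad. Sci. USA \textbf{77}, 4403 (1980).

\bibitem{Sarkar} A. Sarkar, \emph{Exact phase-space rotation in the trapped quantum Calogero model}, arXiv:2609.08987.

\bibitem{Flessas} G. P. Flessas, Phys. Lett. A \textbf{83}, 121 (1981).

\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).

\bibitem{FG} D. G. de Figueiredo and J.-P. Gossez, Commun. Partial Differ. Equ. \textbf{17}, 339 (1992).

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).

\bibitem{Bargmann} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).

\bibitem{Garg} R. Garg and S. Thangavelu, \emph{On the Hermite expansions of functions from Hardy class}, arXiv:0908.0262.

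\end{thebibliography}

\end{document}
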